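\documentclass[a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Cay}{\operatorname{Cay}}
\newcommand{\gir}{\operatorname{girth}}
\newcommand{\mpair}[1]{\langle\, #1\,\rangle}
\newcommand{\EMIS}{\textnormal{\bf EMIS}\xspace}
\newcommand{\MIS}{\textnormal{\bf MIS}\xspace}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title[Meet involution systems without a sign character]{Presentations of meet involution systems without a sign character}
\author{Claude}
\date{Autonomous unpublished manuscript}

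\begin{document}

\begin{abstract}
Consider a group $W$ generated by a finite set $S$ of involutions, whose weak order is a meet-semilattice. Dos Santos, Hohlweg and Trufanov found a finite presentation of $W$ when $(W,S)$ has a sign character, and left the other case open. In this article, we give a presentation that holds in all cases. We show that finitely many of its relations suffice whenever the Cayley graph has a small cancellation cover by subgraphs that are finite or bipartite; the trivial cover gives back their theorem. We then determine, in every rank, exactly which $C'(1/6)$ presentations, finite or infinite, define such a system. We do not decide whether $W$ is always finitely presented.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $W$ be a group and $S$ a finite generating set of $W$ made of involutions. Following Dos Santos, Hohlweg and Trufanov~\cite{DHT}, we call $(W,S)$ an \emph{involution system}. Its \emph{weak order} $\leq_R$ is the prefix order on $W$. When this order is a meet-semilattice, $(W,S)$ is a \emph{meet involution system} (\MIS). It is an \emph{even meet involution system} (\EMIS) if it also has a \emph{sign character}, that is, a morphism $W\to\{\pm1\}$ sending each generator to $-1$. Coxeter systems are \EMIS by a theorem of Bj\"orner~\cite[Theorem~3.2.1]{BB}. In metric graph theory, graphs with this semilattice property at every base point are called \emph{apiculate}; see~\cite{BC,CGK}.

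The main theorem of~\cite{DHT} presents an \EMIS by the relations $s^2=e$ and one \emph{join relation} $\omega(s,t)=\omega(t,s)$ for each bounded pair of distinct generators. Here $\omega(s,t)$ is a reduced word for $s\vee_R t$ beginning with $s$. The authors observe that these relations do not suffice without a sign character, and leave open the problem of finding a presentation in that case. This problem is our subject.

\smallskip
After some preliminaries in \S\ref{se:Weak}, we identify the missing relations in \S\ref{se:Presentation}. Let $\OO$ be the set of words of odd length $2k+1$ ($k\geq1$) that represent $e$ and whose cyclic factors of length $k$ are all reduced.

\begin{thm}[Theorem~\ref{thm:presentation}]\label{thm:A}
Every \MIS $(W,S)$ has the presentation
\[
W=\mpair{S\mid s^2=e\ (s\in S),\ \ \omega(s,t)=\omega(t,s)\ (s\neq t\text{ bounded}),\ \ r=e\ (r\in\OO)}.
\]
The set $\OO$ is empty if and only if $(W,S)$ has a sign character.
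\end{thm}

The proof is short. It combines the argument of Matsumoto and Tits~\cite{Ma,Ti} with the standard fact that isometric cycles normally generate the fundamental group of a graph (see for instance~\cite{Ho}). The difficulty is to control the odd relations, which are not indexed by pairs of generators.

In \S\ref{se:Finite}, we do so for \emph{small cancellation covers} of the Cayley graph. These are invariant families of subgraphs, called \emph{cells}, that carry all the relations and meet each other in short trees (Definition~\ref{def:cover}).

\begin{thm}[Theorem~\ref{thm:finite}]\label{thm:B}
A small cancellation cover of the Cayley graph of a \MIS $(W,S)$ has only finitely many $W$-orbits of cells. If each cell is finite or bipartite, then finitely many of the relations in Theorem~\ref{thm:A} present $W$.
\end{thm}

Taking the whole Cayley graph as the only cell, we recover the theorem of~\cite{DHT}. The proof uses that generators are involutions: every edge is reversed by an element of $W$ that fixes no vertex.

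In \S\ref{se:Classification}, we obtain a converse and a complete classification for classical small cancellation presentations over a free product of groups of order $2$. An edge of the Cayley graph is \emph{odd} if its label occurs in a relator of odd length. A \emph{wall} is a class of edges for the equivalence relation generated by being opposite in a relator cycle of even length.

\begin{thm}[Theorem~\ref{thm:classification}]\label{thm:C}
Let $W=\mpair{S\mid s^2\ (s\in S),\ R}$, where $R$ is a symmetrized $C'(1/6)$ set of words, possibly infinite. Then $(W,S)$ is a \MIS if and only if the following conditions hold.
\begin{enumerate}[(a)]
\item No two words of $R$ begin with the same two letters.
\item Each word of odd length in $R$ has the form $(a_1\cdots a_q)^m$ with distinct letters $a_i$. Two such words have no common letter, unless they agree up to cyclic shift and reversal.
\item No wall contains two odd edges.
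\end{enumerate}
In this case $R$ has at most $\binom{|S|}{2}$ elements up to cyclic shift and reversal.
\end{thm}

For words of even length, (a) is the \emph{$2$-recognizability} of~\cite{DHT}, which is shown there to be sufficient in rank $3$ but not in rank $4$. By Theorem~\ref{thm:C}, it is sufficient in every rank when the relators have length at least $8$. We also get cocompact Fuchsian groups that are \MIS without a sign character, in every rank $n\geq3$.

\smallskip
The statement one would most like to have is that every \MIS is finitely presented. We neither prove nor disprove it. We discuss it in \S\ref{se:Open}, where we also show that every \MIS has finitely many conjugacy classes of involutions.

%%%%%%%%
\section{Weak order and joins of generators}\label{se:Weak}

Let $(W,S)$ be an involution system, with length function $\ell$ and undirected Cayley graph $\G=\Cay(W,S)$. The distance in $\G$ is $d(u,v)=\ell(u^{-1}v)$, and $u\leq_R v$ means that $u$ lies on a geodesic from $e$ to $v$. Replacing $e$ by another vertex $x$ gives an isomorphic order, which we call the order \emph{based at $x$}.

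Cycles are always embedded. A subgraph is \emph{isometric} if its own distance agrees with $d$, and \emph{convex} if it contains every geodesic between two of its vertices. The group $\pi_1(\G,e)$ is the kernel of $\mpair{S\mid s^2\ (s\in S)}\to W$. So a set of relators presents $W$, together with the squares, exactly when the closed paths that they label normally generate $\pi_1(\G)$.

The \emph{flip} of an edge $f=\{g,gs\}$ is $\sigma_f=gsg^{-1}$. It is the only nontrivial element of $W$ that preserves $f$. It exchanges the endpoints of $f$ and fixes no vertex.

\subsection{A local criterion}
The next proposition is a variant of a lemma of Bj\"orner, Edelman and Ziegler~\cite[Lemma~2.1]{BEZ}.

\begin{prop}\label{prop:local}
An involution system is a \MIS if and only if any two generators have at most one minimal common upper bound.
\end{prop}

\begin{proof}
Each element has finitely many prefixes. So $(W,S)$ is a \MIS if and only if every bounded pair has a join, and the stated condition says that every bounded pair of generators has a join.

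Assume the latter. We show by induction on $\ell(w)$ that any $x,y\leq_R w$ have a join. We may assume $x,y\neq e$.

Suppose first that $s\leq_R x,y$ for some $s\in S$. Then $sx,sy\leq_R sw$ have a join $j\leq_R sw$. The product $sj$ is reduced and bounds $x,y$. Any upper bound $u$ of $x,y$ satisfies $j\leq_R su$, hence $sj\leq_R u$. So $sj=x\vee_R y$.

In general, choose generators $s\leq_R x$ and $t\leq_R y$. By the first case, the joins $x'=x\vee_R(s\vee_R t)\leq_R w$ and $x'\vee_R y$ exist. The latter is the join of $x$ and $y$.
\end{proof}

\subsection{The word property}
Assume now that $(W,S)$ is a \MIS. For distinct bounded $s,t\in S$, fix a reduced word $\omega(s,t)$ for $s\vee_R t$ that begins with $s$. The paths from $e$ labeled by $\omega(s,t)$ and $\omega(t,s)$ meet only at their endpoints, since another common vertex would be a smaller upper bound. They form a cycle, whose translates we call \emph{join cycles}. A \emph{join move} replaces a factor $\omega(s,t)$ of a word by $\omega(t,s)$.

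\begin{prop}\label{prop:word}
In a \MIS, any two reduced words for the same element $w$ are related by join moves. In particular, a convex subgraph of $\G$ without join cycles has unique geodesics.
\end{prop}

\begin{proof}
We use induction on $\ell(w)$, which settles the case of two words with the same first letter. Otherwise their first letters $s\neq t$ are bounded by $w$. So there is a word $v$ such that $\omega(s,t)v$ and $\omega(t,s)v$ are reduced words for $w$. They differ by a join move, and each shares its first letter with one of the given words.
\end{proof}

%%%%%%%%
\section{Presentation of \MIS by generators and relations}\label{se:Presentation}

In this section, $(W,S)$ is a \MIS. Observe that $\OO$ is the set of labels of the isometric odd cycles of $\G$.

\begin{thm}\label{thm:presentation}
The group $W$ is presented on $S$ by the relations $s^2=e$, the join relations, and the relations $r=e$ for $r\in\OO$. Moreover, $\OO=\emptyset$ if and only if $(W,S)$ has a sign character.
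\end{thm}

We prove a relative version, which is needed in \S\ref{se:Finite}.

\begin{lem}\label{lem:generate}
Let $H$ be a convex subgraph of $\G$. Then $\pi_1(H)$ is normally generated by the join cycles and the isometric odd cycles contained in $H$.
\end{lem}

\begin{proof}
We use induction on the length $k$ of a closed path $c=(x_0,\dots,x_k=x_0)$ in $H$. If $k\leq2$, then $c$ is null-homotopic. Suppose that
\[
d(x_i,x_j)<\min(j-i,\,k-j+i)\quad\text{for some }0\leq i<j<k.
\]
A geodesic from $x_i$ to $x_j$ lies in $H$ and cuts $c$ into two shorter closed paths, so we conclude by induction.

Otherwise $c$ is an isometric cycle. If $k$ is odd, we are done. If $k$ is even, the two halves of $c$ are geodesics with the same endpoints. By Proposition~\ref{prop:word}, they are related by join moves, and all the intermediate geodesics lie in $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:presentation}]
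Apply Lemma~\ref{lem:generate} to $H=\G$. A sign character exists if and only if all the defining relators have even length.
\end{proof}

\begin{ex}\label{ex:folded}
Let $n\geq5$ be odd, and let $W$ be the quotient of $(\mathbb Z/2)^n$ by the product $s_1\cdots s_n$ of its standard generators. Its weak order is the poset of subsets of $\{1,\dots,n\}$ of size less than $n/2$, so $W$ is a \MIS. The join relations are the commutation relations, and $\OO$ consists of the permutations of $s_1\cdots s_n$. Thus odd relations can be arbitrarily long while all joins of two generators have length $2$.
\end{ex}

\begin{rem}
The Artin--Tits analog proposed in~\cite{DHT} extends to every \MIS. Consider the monoid generated by symbols $\underline w$ for $w\in W\setminus\{e\}$, with a relation $\underline u\,\underline v=\underline{uv}$ whenever $\ell(uv)=\ell(u)+\ell(v)$. By Proposition~\ref{prop:word}, it is presented on $S$ by the join relations alone. So it is always finitely presented.
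\end{rem}

%%%%%%%%
\section{Finite presentations from small cancellation covers}\label{se:Finite}

The following definition is the geometric form of the graphical $C'(1/6)$ condition; see~\cite{Gr,GS}. It makes sense for any involution system.

\begin{defi}\label{def:cover}
A \emph{small cancellation cover} of $\G$ is a $W$-invariant set $\PP$ of connected subgraphs, called \emph{cells}, each containing a cycle, such that:
\begin{enumerate}
\item the cycles contained in cells normally generate $\pi_1(\G)$;
\item for distinct $P,Q\in\PP$, the graph $P\cap Q$ is empty or is a tree of diameter less than $\gir(P)/6$.
\end{enumerate}
\end{defi}

Cells may be infinite, and no bound is assumed on their number of orbits. For instance, $\{\G\}$ is a small cancellation cover unless $\G$ is a tree, in which case the empty set is one. Note that a cycle lies in at most one cell. Our goal in this section is the following result.

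\begin{thm}\label{thm:finite}
Let $(W,S)$ be a \MIS and $\PP$ a small cancellation cover of $\G$. Then $\PP$ has finitely many $W$-orbits. If every cell is finite or bipartite, then $W$ is presented by the relations $s^2=e$, the join relations and a finite subset of $\OO$.
\end{thm}

\subsection{Diagrams and convexity}\label{ss:Diagrams}
In this subsection, $(W,S)$ is any involution system with a small cancellation cover $\PP$.

Call a disc diagram $D$ over $\G$ \emph{reduced} if the boundary of each face is mapped bijectively onto a cycle contained in a cell, and faces sharing an edge belong to distinct cells. We write $|F|$ for the perimeter of a face $F$. In a reduced diagram, each interior arc of $F$ has length less than $|F|/6$.

A \emph{spur} is a vertex of degree $1$. A \emph{shell} is a face $F$ whose boundary consists of a subpath of the boundary path of $D$, its \emph{outer path}, and at most three interior arcs. The outer path is then longer than $|F|/2$. A \emph{ladder} is a chain of at least two faces and edges, in which each term other than the two ends separates the earlier terms from the later ones. Each end of a ladder gives a spur or a shell. We use two known results.

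\begin{prop}\label{prop:diagrams}\
\begin{enumerate}
\item Every closed path of $\G$ bounds a reduced disc diagram.
\item A reduced disc diagram is a vertex, an edge, a face or a ladder, or else it has at least three spurs and shells in total.
\end{enumerate}
\end{prop}

The first is Gruber's graphical van Kampen lemma~\cite[Lemma~2.13]{Gr}, applied to the disjoint union of the cells, with one generator for each edge of $\G$. The second is due to McCammond and Wise~\cite[Theorem~9.4]{MW}. From them we deduce a convexity criterion, by an argument of the kind used in~\cite{Wi,GS}.

\begin{lem}\label{lem:convex}
Let $\varphi:Y\to\G$ be a locally injective morphism of graphs, with $Y$ connected. Assume the following.
\begin{itemize}
\item[$(*)$] Let $F$ be a cycle contained in a cell, and let $\gamma$ be a path of $Y$ that lifts a subpath of $F$ of length greater than $|F|/3$. Then $F$ lifts to a cycle of $Y$ containing an edge of $\gamma$.
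\end{itemize}
Then $\varphi$ is an embedding with convex image.
\end{lem}

\begin{proof}
Let $y,y'$ be vertices of $Y$ and $\alpha$ a geodesic from $\varphi(y)$ to $\varphi(y')$. It suffices to lift $\alpha$ to a path from $y$ to $y'$. Choose a path $\gamma$ from $y$ to $y'$ and a reduced diagram $D$ with boundary $\varphi(\gamma)\alpha^{-1}$, so that $D$ has as few edges as possible. Call the two endpoints of $\alpha$ on the boundary of $D$ the \emph{corners}.

No face $F$ shares with $\gamma$ a subpath longer than $|F|/3$. Otherwise, by $(*)$, we could replace an edge of $\gamma$ by the rest of the lift of $F$, and delete that edge and $F$ from $D$. There is no spur in the interior of $\gamma$ either: by local injectivity, it would be a backtrack of $\gamma$, which we could remove. Since $\alpha$ is geodesic, it has no spur in its interior, and it shares with a face $F$ no subpath longer than $|F|/2$.

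So each spur is a corner, and each shell has a corner in the interior of its outer path. By Proposition~\ref{prop:diagrams}, $D$ is a vertex, an edge, a face, or a ladder with one corner at each end. Suppose that $D$ has a face, and let $F$ be the first one. Its boundary is made of a subpath of $\gamma$, a subpath of $\alpha$ and at most one interior arc. This gives the contradiction
\[
|F|<|F|/3+|F|/2+|F|/6.
\]
Hence $D$ is a segment joining the corners, and $\varphi(\gamma)=\alpha$.
\end{proof}

\begin{cor}\label{cor:convex}
Every cell is convex, and so is the union of two cells that meet.
\end{cor}

\begin{proof}
We check $(*)$ for the inclusion of $Y$ in $\G$ and a cycle $F$ in a cell $Q$. If $Y$ is a cell, then either $Q=Y$, or the subpaths of $F$ in $Y$ are shorter than $|F|/6$. So cells are convex.

Now let $Y=P\cup P'$. We may assume $Q\neq P,P'$. The trees $Q\cap P$ and $Q\cap P'$ are convex, so their intersection is empty or connected, and their union is a forest. A subpath of $F$ in this forest meets each of the two trees in a single path. It is therefore shorter than $|F|/3$.
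\end{proof}

\subsection{Flips and proof of Theorem~\ref{thm:finite}}
Assume again that $(W,S)$ is a \MIS. Let $L$ be the largest length of a join cycle, or $0$ if there is none. The next lemma is the key step. It uses that a unique geodesic representing an involution is a palindrome, as in the study of geodetic Cayley graphs in~\cite{EPSTW}.

\begin{lem}\label{lem:flip}
Let $P$ be a cell with $\gir(P)>L$, and let $f$ be an edge of an isometric odd cycle contained in $P$. Then $\sigma_fP=P$.
\end{lem}

\begin{proof}
Write $\sigma=\sigma_f$, and suppose that $\sigma P\neq P$. Then $T=P\cap\sigma P$ is a convex $\sigma$-invariant tree containing $f$, and $Y=P\cup\sigma P$ is convex.

We claim that every cycle $c$ of $Y$ is longer than $L$. This is clear if $c$ lies in $P$ or in $\sigma P$. Otherwise $c$ has a subpath in $P$, with no edge in $T$, that meets $T$ exactly in its two distinct endpoints. Close it up with the geodesic of $T$ between these endpoints. We obtain a cycle of $P$ that is no longer than $c$, which proves the claim.

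So $Y$ contains no join cycle, and it has unique geodesics by Proposition~\ref{prop:word}. Let $x$ be the vertex opposite to $f$ in the given odd cycle. The geodesic from $x$ to $\sigma x$ is reversed by $\sigma$. As $\sigma$ fixes no vertex, this geodesic has a middle edge, preserved by $\sigma$. That edge lies in one of $P$ and $\sigma P$, hence in both. An involution of a tree reverses at most one edge, so the middle edge is $f$.

But the two endpoints of $f$ are at the same distance from $x$. So no geodesic from $x$ contains $f$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
There are finitely many orbits of cycles of length at most $L$, hence finitely many orbits of cells of girth at most $L$.

Let $P$ be a cell with $\gir(P)>L$, and let $C$ be a shortest cycle of $P$. Then $C$ is isometric in $P$, hence in $\G$. It is odd, because $P$ has unique geodesics by Proposition~\ref{prop:word}. After a translation, $C$ passes through $e$, with label $s_1\cdots s_k$. The flips of its edges are the elements
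\[
s_1\cdots s_{i-1}s_is_{i-1}\cdots s_1\qquad(1\leq i\leq k).
\]
They generate $W_J=\mpair{J}$, where $J=\{s_1,\dots,s_k\}$. By Lemma~\ref{lem:flip}, $W_J$ preserves $P$. Every edge of $\Cay(W_J,J)$ is a $W_J$-translate of an edge of $C$, so
\[
C\subseteq\Cay(W_J,J)\subseteq P.
\]
Since distinct cells share no cycle, $J$ determines $P$. This leaves at most $2^{|S|}$ further orbits.

By Definition~\ref{def:cover}(1), Corollary~\ref{cor:convex} and Lemma~\ref{lem:generate}, the group $\pi_1(\G)$ is normally generated by the join cycles and the isometric odd cycles that lie in cells. A bipartite cell has no odd cycle, and a finite cell has finitely many. The second assertion follows.
\end{proof}

%%%%%%%%
\section{Classification of \MIS with a $C'(1/6)$ presentation}\label{se:Classification}

Let $R$ be a set of words over $S$ of length at least $7$, in which cyclically consecutive letters are distinct. We say that $R$ is a \emph{symmetrized $C'(1/6)$ set} if it is closed under cyclic shift and reversal, and any common prefix of distinct words $r,r'\in R$ is shorter than $|r|/6$. Fix such a set, and let
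\[
W=\mpair{S\mid s^2\ (s\in S),\ R}.
\]

We recall the following facts from small cancellation theory over free products; see~\cite[\S V.9]{LS} and~\cite{GS}. The letters of $S$ represent distinct involutions. The closed paths of $\G$ labeled by words of $R$ are cycles, which we call \emph{polygons}. The intersection of two polygons is empty or connected. So the polygons form a small cancellation cover, and \S\ref{ss:Diagrams} applies.

The polygons containing a given directed path with nonempty label $u$ correspond bijectively to the words of $R$ beginning with $u$. An edge is \emph{odd} if it lies on a polygon of odd length. A \emph{wall} is a class of edges for the equivalence relation generated by being opposite in an even polygon.

\begin{thm}\label{thm:classification}
The involution system $(W,S)$ is a \MIS if and only if:
\begin{enumerate}[(a)]
\item no two words of $R$ begin with the same two letters;
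\item each word of odd length in $R$ has the form $(a_1\cdots a_q)^m$ with distinct letters $a_i$, and two such words with a common letter agree up to cyclic shift and reversal;
\item no wall contains two odd edges.
\end{enumerate}
In this case $R$ has at most $\binom{|S|}{2}$ elements up to cyclic shift and reversal.
\end{thm}

Condition (a) says that distinct polygons never share two consecutive edges, and it implies the last assertion. Condition (b) also has a geometric meaning.

\begin{lem}\label{lem:b}
Condition \textup{(b)} holds if and only if each odd edge lies on exactly two odd polygons.
\end{lem}

\begin{proof}
A word $r\in R$ of odd length is not a cyclic shift of its reversal, since a reflection of an odd cyclic word exchanges two consecutive letters. So, for each letter $a$ of $r$, the shifts of $r$ and those of its reversal provide at least two words beginning with $a$. They provide exactly two for every such $a$ if and only if the shortest period of $r$ has distinct letters. There are no further odd words beginning with $a$ if and only if $a$ occurs in no other odd word, up to shift and reversal.
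\end{proof}

\subsection{Galleries}
A \emph{gallery} is a sequence of polygons $P_1,\dots,P_k$, with $k\geq2$ and $P_i\neq P_{i+1}$, together with edges $e_i$ of the paths $T_i=P_i\cap P_{i+1}$. We require that, for $1<i<k$, the polygon $P_i$ be even and the edges $e_{i-1},e_i$ be opposite in it. The \emph{carrier} $Y$ is obtained from disjoint copies of the $P_i$ by gluing consecutive ones along $T_i$.

The paths $T_{i-1}$ and $T_i$ are shorter than $|P_i|/6$. So, for $1<i<k$, they are separated in $P_i$ by two arcs longer than $|P_i|/6$. In each end polygon, the remaining arc is longer than five sixths of the perimeter. We call all these arcs \emph{outer arcs}. They form a cycle $\partial Y$.

\begin{lem}\label{lem:gallery}
The natural map $Y\to\G$ is an embedding with convex image.
\end{lem}

\begin{proof}
Near each vertex, $Y$ coincides with some subgraph $P_i\cup P_{i+1}$ of $\G$, so the map is locally injective. To check $(*)$, let $\gamma$ lift a subpath of a polygon $F$. Suppose that no edge of $\gamma$ lies in a copy $P_i$ with $P_i=F$. Then a subpath of $\gamma$ contained in some $P_i$ is shorter than both $|P_i|/6$ and $|F|/6$.

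In particular, $\gamma$ contains no whole outer arc. It therefore lies in a tree formed by some $T_i$ and portions of the adjacent outer arcs. So $\gamma$ is the union of a path in $P_i$ and a path in $P_{i+1}$, and it is shorter than $|F|/3$. We conclude by Lemma~\ref{lem:convex}.
\end{proof}

Suppose that there are exactly two geodesics from $x$ to $z$, and that they form a cycle. In the order based at $x$, the vertex $z$ is then a minimal upper bound of the two neighbors of $x$ on this cycle. In a \MIS, it must be their join. Hence:
\begin{itemize}
\item[$(\dagger)$] in a \MIS, such a cycle is determined by its two edges at $x$.
\end{itemize}
Since polygons are convex, it follows that, in a \MIS, distinct even polygons never share two consecutive edges.

\begin{lem}\label{lem:boundary}
Assume that $(W,S)$ is a \MIS, and consider a gallery with $P_1$ and $P_k$ odd. There is an edge $f$ of $T_1$ with the following property. If $x$ is the vertex of $P_1$ opposite to $f$, then for some vertex $z$ there are exactly two geodesics from $x$ to $z$, and they form $\partial Y$. When $k=2$, every edge $f$ of $T_1$ has this property.
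\end{lem}

\begin{proof}
If $k=2$, take any edge $f$ of $T_1$. Otherwise, let $f$ be the image of $e_1$ under the reversal of $T_1$. Put $h=d(x,\cdot)$, which can be computed in $Y$ by Lemma~\ref{lem:gallery}. Say that a path \emph{peaks} at one of its edges if $h$ takes the same value at both endpoints of that edge, and increases by $1$ at each step from either end of the path towards it. The path $T_1$ peaks at $f$.

Suppose that $T_{i-1}$ has ends $p,q$ and length $t$, and that it peaks at its $j$-th edge counted from $p$. Then
\[
h(q)-h(p)=2j-1-t.
\]
Let $B$ be the other arc of $P_i$ from $p$ to $q$. Every path of $Y$ from $x$ to $B$ goes through $p$ or $q$, and $P_i$ is isometric. So, at the vertex $n$ steps from $p$ along $B$, the value of $h$ is
\[
\min\bigl(h(p)+n,\ h(q)+|P_i|-t-n\bigr).
\]
If $|P_i|=2m+1$, the two terms agree at $n=m-t+j$, which is an interior vertex $z$ of $B$. If $|P_i|=2m$, then $B$ peaks at its $(m-t+j)$-th edge from $p$. This edge is opposite in $P_i$ to the $j$-th edge of $T_{i-1}$ counted from $q$.

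If $k\geq3$, our choice of $f$ thus ensures that $T_2$ peaks at $e_2$. For $2\leq i\leq k-2$, the path $T_i$ lies on two even polygons, so it is the single edge $e_i$. By induction, $T_i$ peaks at $e_i$ for $2\leq i\leq k-1$.

In all cases, $h$ increases at each step along both arcs of $\partial Y$ from $x$ to the vertex $z$ of $P_k$. These arcs are therefore geodesics. There is no other, since a geodesic from $x$ cannot contain an edge at which some $T_i$ peaks.
\end{proof}

\begin{prop}\label{prop:rigid}
Assume that $(W,S)$ is a \MIS, and consider a gallery with $P_1$ and $P_k$ odd. Then $k=2$, the path $T_1$ is a single edge $f$, and $P_2=\sigma_fP_1$.
\end{prop}

\begin{proof}
Take $f$ and $x$ as in Lemma~\ref{lem:boundary}. We have $\sigma_fP_1\neq P_1$, since a reflection of an odd cycle fixes a vertex. So $(P_1,\sigma_fP_1)$ is a gallery, with carrier $Y'$, and Lemma~\ref{lem:boundary} applies to it with the same $f$ and $x$. By $(\dagger)$, $\partial Y=\partial Y'$.

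The outer arc of $P_k$ thus lies in $P_1\cup\sigma_fP_1$. It is longer than $5|P_k|/6$, so $P_k$ is one of these two polygons. Since $Y$ embeds in $\G$, we have $P_k\neq P_1$, and $P_k$ meets $P_1$ only if $k=2$. Hence $k=2$ and $P_2=\sigma_fP_1$.

Now that $k=2$, the same holds for every edge $f$ of $T_1$. So the flip of each edge of $T_1$ preserves $T_1$, and each edge of $T_1$ is its middle edge. Therefore $T_1$ has length $1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:classification}}

\begin{proof}[The conditions are necessary]
Assume that $(W,S)$ is a \MIS. Let $f$ be an edge of an odd polygon $P$. By Proposition~\ref{prop:rigid}, the odd polygons through $f$ are exactly $P$ and $\sigma_fP\neq P$. This gives (b), by Lemma~\ref{lem:b}.

Suppose that a wall contains two odd edges. Join them by a shortest sequence of edges in which consecutive terms are opposite in an even polygon. Consecutive polygons in this sequence are distinct. Adding an odd polygon at each end gives a gallery with $k\geq3$, contradicting Proposition~\ref{prop:rigid}. This proves (c).

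We have already seen that distinct polygons of the same parity share at most one edge. To prove (a), suppose that an even polygon $P$ shares consecutive edges $f,f'$ with an odd polygon. Let $g$ be the edge opposite to $f$ in $P$. The flip $\sigma_g$ preserves the wall of $g$, whose only odd edge is $f$. Hence $\sigma_g=\sigma_f$. So $P\cap\sigma_fP$ contains the opposite edges $f$ and $g$, which forces $\sigma_fP=P$. Likewise $\sigma_{f'}P=P$.

Every edge of $P$ is then a translate of $f$ or $f'$ under $\mpair{\sigma_f,\sigma_{f'}}$. In particular $g$ is odd, contradicting (c).
\end{proof}

\begin{proof}[The conditions are sufficient]
Assume (a), (b) and (c). Let $z$ be a minimal common upper bound of distinct generators $s,t$. By Proposition~\ref{prop:local}, it suffices to show that $s$ and $t$ determine $z$.

Choose geodesics $\alpha$ and $\beta$ from $e$ to $z$, through $s$ and $t$ respectively. By minimality, they form a cycle. Let $D$ be a reduced diagram for this cycle. It is a topological disc, and each of its shells has $e$ or $z$ in the interior of its outer path. By Proposition~\ref{prop:diagrams}, $D$ is a single face $P_1$, or a ladder of faces $P_1,\dots,P_k$ with $e$ and $z$ in its two ends. In both cases, (a) shows that $P_1$ is the unique polygon containing the edges $\{e,s\}$ and $\{e,t\}$.

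If $D$ is a single face, then $P_1$ is even and $z$ is its vertex opposite to $e$.

If $D$ is a ladder, then by (a) the faces $P_i$ and $P_{i+1}$ share a single edge $e_i$, which joins a vertex of $\alpha$ to a vertex of $\beta$. These two vertices have the same length. Otherwise the longer one would be an upper bound of $s,t$ strictly below $z$. It follows that:
\begin{itemize}
\item $P_1$ is odd, and $e_1$ is its edge opposite to $e$;
\item for $1<i<k$, the polygon $P_i$ is even, and $e_{i-1},e_i$ are opposite in it;
\item $P_k$ is odd, and $z$ is its vertex opposite to $e_{k-1}$.
\end{itemize}
If $k\geq3$, then $e_1$ and $e_{k-1}$ are odd edges of one wall, at different distances from $e$. This contradicts (c), so $k=2$. By Lemma~\ref{lem:b}, $P_2$ is the unique odd polygon other than $P_1$ through $e_1$.

The parity of $P_1$ decides which of the two cases occurs, and in each case $P_1$ determines $z$.
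\end{proof}

\subsection{Consequences and examples}

\begin{rem}\label{rem:check}
Condition (c) can be read on the words of $R$. Write $\bar u$ for the reversal of a word $u$. By Lemma~\ref{lem:gallery}, (c) fails exactly when there is a nonempty sequence
\[
r_i=s_{i-1}u_is_iv_i\in R\qquad(1\leq i\leq k,\ \ |u_i|=|v_i|)
\]
such that $s_0$ and $s_k$ occur in odd words of $R$, and $r_{i+1}\neq s_i\bar u_is_{i-1}\bar v_i$ for $i<k$. The last condition says that consecutive polygons differ. When (a) holds, $R$ is finite, so this is a search for a path in a finite directed graph.
\end{rem}

\begin{cor}
In any rank, a $2$-recognizable presentation whose relators other than the squares have length at least $8$ defines an \EMIS.
\end{cor}

\begin{proof}
Common prefixes have length at most $1$, so the presentation is $C'(1/6)$ and satisfies (a). There are no odd words, so (b) and (c) hold vacuously.
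\end{proof}

\begin{ex}
Let $n\geq3$, let $q$ be odd with $3\leq q\leq n$, and let $m$ be odd with $qm\geq7$. Then
\[
\mpair{a_1,\dots,a_n\mid a_i^2=(a_1\cdots a_q)^m=e}
\]
is a \MIS without a sign character. For $q=n$, it is a cocompact Fuchsian group, whose Cayley graph is the $1$-skeleton of a tiling of $\mathbb H^2$ by $qm$-gons.

For even $n\geq4$, the case $q=n-1$ gives the free product of such a Fuchsian group with $\mathbb Z/2$. It is in this form, as a free factor, that the Fuchsian examples announced in the introduction occur in even rank.
\end{ex}

\begin{ex}
Odd relations also constrain the even ones. For $k\geq4$, consider
\[
\mpair{a,b,c,d\mid a^2=b^2=c^2=d^2=(abc)^3=(ad)^k=e}.
\]
Conditions (a) and (b) hold. The wall through an edge labeled $a$ has exactly one other edge, labeled $d$ if $k$ is odd and $a$ if $k$ is even. The walls through edges labeled $b$ or $c$ are single edges. So this system is a \MIS if and only if $k$ is odd.
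\end{ex}

%%%%%%%%
\section{Further Works and Open Problems}\label{se:Open}

\subsection{On finite presentability}
Theorem~\ref{thm:presentation} holds for every \MIS, but our finiteness results need a small cancellation cover.

\begin{question}\label{qu:fp}
Is every \MIS finitely presented?
\end{question}

If $\G$ has unique geodesics, then the weak order is a rooted tree, and $(W,S)$ is a \MIS with no join relations. Question~\ref{qu:fp} therefore includes the finite presentability of the geodetic groups of Shapiro~\cite{Sh}, for generating sets made of involutions; see~\cite{EPSTW,Ca} for recent work on geodetic groups. By Theorem~\ref{thm:finite}, every small cancellation cover of a counterexample would have a cell that is infinite and not bipartite.

\subsection{On involutions}
One finiteness property of Coxeter groups, which follows from Richardson's theorem~\cite{Ri}, does extend to every \MIS.

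\begin{prop}
In a \MIS, each involution is conjugate to $\bigvee_R J$ for some nonempty bounded $J\subseteq S$. In particular, there are fewer than $2^{|S|}$ conjugacy classes of involutions.
\end{prop}

\begin{proof}
Let $w$ be an involution of minimal length in its conjugacy class. Left multiplication by $w$ is an isometry that exchanges $e$ and $w$. So it reverses the order on the interval $[e,w]$.

Let $J=\{s\in S\mid s\leq_R w\}$ and $j=\bigvee_R J$. If $j\neq w$, then $wj\neq e$, and we may choose a generator $t\leq_R wj$. Then $t\in J$, so $t\leq_R j$ and $t\leq_R wj\leq_R wt$. This gives $\ell(twt)=\ell(w)-2$, a contradiction.
\end{proof}

\subsection{On the form of odd relations}
We have met two kinds of odd relations. Those of Example~\ref{ex:folded} lie in a finite subgroup generated by a subset of $S$. Those of Theorem~\ref{thm:classification} have the form $(a_1\cdots a_q)^m$. A positive answer to the next question would settle Question~\ref{qu:fp}.

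\begin{question}
Is every \MIS presented by the squares, the join relations and odd relations of these two kinds?
\end{question}

\end{document}
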